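\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oinf}{\mathcal{O}_\infty}
\newcommand{\id}{\operatorname{id}}
\newcommand{\clsp}{\overline{\operatorname{span}}}
\newcommand{\ginf}{G^{\infty}_\alpha}
\newcommand{\go}{G^{(0)}}

\title[Kirchberg algebras from twisted product groupoids]
{Kirchberg algebras from twisted product groupoids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05, 46L80, 22A22}
\keywords{Groupoid; Kirchberg algebra; $KK$-equivalence}

\begin{document}

\begin{abstract}
Brown, Clark, Sierakowski and Sims twist a suitable groupoid $G$ with the groupoid of
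$\Oinf$ to obtain a principal groupoid model of a Kirchberg algebra that is
$KK$-equivalent to $C^*(G)$. We give a short proof of their theorem. The regular
representation places the algebra inside a tensor product with $\Oinf$, and the
$KK$-equivalence then follows from one explicit path of Cuntz isometries.
\end{abstract}

\maketitle

\section{Introduction}

A groupoid model lets one study a Kirchberg algebra by dynamical methods, and a principal
model presents it as the algebra of an equivalence relation. Brown, Clark, Sierakowski
and Sims \cite{BCSS} found a general way to produce principal models. The purpose of this
note is to give a short proof of their main theorem, \cite[Theorem~5.5]{BCSS}.

Examples of such models had come from free actions of nonamenable groups \cite{RS}. The
construction in \cite{BCSS} starts instead from an \'etale groupoid $G$ with an
automorphism $\alpha$, and forms a twisted product $\ginf$ of $G$ with the groupoid of
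the Cuntz algebra $\Oinf$. Every UCT Kirchberg algebra is now known to have a principal
model, by independent work of Evington and Sibbel \cite{ES} and of Oyetunbi and Yang
\cite{OY}. The latter authors use more general twisted products, whose algebras they
describe stably as crossed products by $\ZZ$ \cite[Theorem~3.7]{OY}.

The substantial part of the theorem is that the inclusion $C^*(G)\to C^*(\ginf)$ is a
$KK$-equivalence. The proof in \cite[Section~4]{BCSS} builds a $C^*$-correspondence over
$C^*(G)$, decomposes it as an infinite direct sum, and identifies $C^*(\ginf)$ with its
Toeplitz algebra by the Fowler--Raeburn uniqueness theorem \cite{FR}. It then applies
Pimsner's theorem on Toeplitz algebras \cite[Theorem~4.4]{Pim}. We use neither theorem,
and we need no correspondences or crossed products. One computation in the regular
representation shows that $C^*(\ginf)$ is a subalgebra of $\Oinf\otimes\Bb(\ell^2(G))$.
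So every sequence of isometries with orthogonal ranges yields a homomorphism defined on
$C^*(\ginf)$, and there is no universal property to establish. This lets us write down the
$KK$-inverse of the inclusion and check it on generators.

The ingredients have a history. Subalgebras of tensor products of this form go back to
Pimsner and Voiculescu \cite{PV} and Cuntz \cite{Cu81}, and the analogy with a twisted
tensor product is mentioned informally in \cite[Section~5]{BCSS}. Our path of isometries
is the scalar case of the rotation in Pimsner's proof. That this rotation respects
symmetries was noted by Pimsner; see also \cite[Theorem~2.1]{Mey}. What we add is the
observation that, because of the regular representation, the scalar rotation alone
suffices. The elementary dynamical arguments of Section~\ref{sec:structure} are shortened
versions of those in \cite{BCSS}, and we deduce the Kirchberg property from the same
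general criteria. No result of \cite{BCSS} is assumed.

\smallskip

Section~\ref{sec:prelims} lists the standard facts that we use. In
Section~\ref{sec:ginf} we define $\ginf$ and prove that it is amenable, and in
Section~\ref{sec:tensor} we prove the $KK$-equivalence. Section~\ref{sec:structure}
treats the dynamics of $\ginf$ and ends with the main result, Theorem~\ref{thm:main}.
Section~\ref{sec:more} is a supplement: it shows that two of the hypotheses are not needed
to obtain a Kirchberg algebra.

\section{Preliminaries}\label{sec:prelims}

Throughout, a \emph{groupoid} is nonempty, second countable, locally compact, Hausdorff
and \'etale, and automorphisms are homeomorphisms. Tensor products of $C^*$-algebras are
spatial.

\subsection{\'Etale groupoids}

Let $L$ be a groupoid. For a unit $u$ we write $L^u=r^{-1}(u)$, and $[u]=s(L^u)$ for the
orbit of $u$. We call $L$ \emph{minimal} if all orbits are dense, \emph{principal} if
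$r(g)=s(g)$ only when $g$ is a unit, and \emph{ample} if it has a base of compact open
bisections. An ample groupoid is \emph{locally contracting} if each nonempty open set of
units contains $s(R)$ for some compact open bisection $R$ with $r(R)\subsetneq s(R)$.

The reduced algebra $C^*_r(L)$ is the closure of $C_c(L)$ acting on $\ell^2(L)$ by
\[
    f\delta_k=\sum_{s(h)=r(k)}f(h)\,\delta_{hk}.
\]
It is separable and acts nondegenerately. If $f$ is supported in a bisection, then
$\|f\|=\|f\|_\infty$.

Given a compact set $C\subseteq L$ and $\varepsilon>0$, call a nonnegative
$\xi\in C_c(L)$ a \emph{$(C,\varepsilon)$-mean} if its sum over each $L^u$ is at most $1$
and
\[
    \sum_{k\in L^{r(g)}}\xi(k)\ge1-\varepsilon,\qquad
    \sum_{k\in L^{s(g)}}|\xi(gk)-\xi(k)|\le\varepsilon\qquad\text{for all }g\in C.
\]
The groupoid is \emph{amenable} if such a mean exists for all $C$ and $\varepsilon$
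\cite[Section~2.2]{ADR}. The following facts enter only in the last step of the proof.
\begin{itemize}
\item[(G1)] If $L$ is amenable, then $C^*(L)=C^*_r(L)$, and this algebra is nuclear
    \cite[Section~5.6]{BO} and in the UCT class \cite[Proposition~10.7]{Tu}.
\item[(G2)] If $L$ is amenable, principal and minimal, then $C^*(L)$ is simple
    \cite[Theorem~5.1]{BCFS}.
\item[(G3)] If $L$ is ample, principal and locally contracting, then $C^*_r(L)$ is purely
    infinite \cite[Proposition~2.4]{AD}.
\end{itemize}

\subsection{The groupoid of \texorpdfstring{$\Oinf$}{O-infinity}}

Let $W$ be the set of finite words over $\NN$, including the empty word $\emptyset$, and
let $P$ be the set of all finite or infinite words. For $\mu\in W$ put
$Z(\mu)=\{\mu x:x\in P\}$. The sets $Z(\mu)\setminus\bigcup_{i\in F}Z(\mu i)$, with
$F\subseteq\NN$ finite, form a base of compact open sets for $P$. Such a set contains
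$Z(\mu j)$ for $j\notin F$, so every nonempty open subset of $P$ contains a cylinder. Let
\[
    Z(\mu,\nu)=\{(\mu x,|\mu|-|\nu|,\nu x):x\in P\},\qquad
    H=\bigcup_{\mu,\nu\in W}Z(\mu,\nu).
\]
With the product $(x,m,y)(y,n,z)=(x,m+n,z)$, this is an amenable ample groupoid with unit
space $P$. The $Z(\mu,\nu)$ are compact open bisections, and $c(x,n,y)=n$ is a continuous
cocycle. Moreover $C^*_r(H)=\Oinf$: it is the universal unital $C^*$-algebra generated by
the elements $S_i=1_{Z(i,\emptyset)}$ subject to $S_i^*S_j=\delta_{ij}1$. Writing
$S_\mu=S_{\mu_1}\cdots S_{\mu_n}$, we have $S_\mu S_\nu^*=1_{Z(\mu,\nu)}$. See
\cite[Section~III.2]{Ren} and \cite{Pat}.

\subsection{Cuntz pairs}

Let $\Kk=\Kk(\ell^2(W))$, with matrix units $e_{\mu,\nu}$, and put
$e=e_{\emptyset,\emptyset}$. For separable $C^*$-algebras $C$ and $D$, a \emph{Cuntz
pair} consists of homomorphisms $\varphi,\psi:C\to M(\Kk\otimes D)$ that agree modulo
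$\Kk\otimes D$. It has a class $[\varphi,\psi]\in KK(C,D)$ with the following formal
properties \cite[Section~17.6]{Bla}, \cite[Chapter~4]{JT}.
\begin{itemize}
\item[(K1)] The class is constant along a point-norm continuous path of Cuntz pairs.
\item[(K2)] If $\theta:C\to D$ is a homomorphism and $(e\otimes1)\psi(C)=0$, then
    $[\psi+e\otimes\theta,\psi]=[\theta]$.
\item[(K3)] For a homomorphism $\iota:C'\to C$ we have
    $\iota^*[\varphi,\psi]=[\varphi\iota,\psi\iota]$. For a nondegenerate inclusion
    $\iota:D\to D'$, the class $\iota_*[\varphi,\psi]$ is that of the same pair, viewed in
    $M(\Kk\otimes D')\supseteq M(\Kk\otimes D)$.
\end{itemize}
A homomorphism $\iota:A\to B$ is a \emph{$KK$-equivalence} if some $x\in KK(B,A)$
satisfies $\iota^*x=[\id_A]$ and $\iota_*x=[\id_B]$.

\section{The twisted product groupoid}\label{sec:ginf}

From now on $G$ is a groupoid and $\alpha$ is an automorphism of $G$. The twisted product
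$\ginf$ of \cite{BCSS} is the space $H\times G$, with unit space $P\times\go$ and
\begin{gather*}
    r(h,g)=(r(h),r(g)),\qquad s(h,g)=\big(s(h),\alpha^{c(h)}(s(g))\big),\\
    (h,g)(k,\gamma)=\big(hk,\,g\,\alpha^{-c(h)}(\gamma)\big).
\end{gather*}

\begin{lem}\label{lem:groupoid}
These operations make $\ginf$ a groupoid. It is ample if $G$ is ample, and amenable if $G$
is amenable.
\end{lem}
\begin{proof}
Let $G\rtimes\ZZ$ be the usual semidirect product, in which
$(g,m)(\gamma,n)=(g\alpha^{-m}(\gamma),m+n)$. The map $(h,g)\mapsto(h,(g,c(h)))$
identifies $\ginf$ with a clopen subgroupoid of $H\times(G\rtimes\ZZ)$. This gives the
first two assertions.

Suppose that $G$ is amenable. Fix compact sets $C\subseteq H$ and $C'\subseteq G$ and
$0<\varepsilon<1$, and choose $N\ge1$ with $2|c|\le\varepsilon N$ on $C$. Take a
$(C,\varepsilon)$-mean $\xi$ on $H$ and a
$\big(\bigcup_{j=1}^N\alpha^j(C'),\varepsilon\big)$-mean $\eta_0$ on $G$. By convexity,
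$\eta=\frac1N\sum_{j=1}^N\eta_0\circ\alpha^j$ is a $(C',\varepsilon)$-mean, and by
cancellation the sum of $|\eta\circ\alpha^{-n}-\eta|$ over any $G^y$ is at most $2|n|/N$.
The range fibres of $\ginf$ are the sets $H^x\times G^y$. For $(h,g)\in C\times C'$ and
$n=c(h)$ we therefore have
\[
    \sum_{r(k,\gamma)=s(h,g)}
    \big|\xi(hk)\,\eta(g\alpha^{-n}(\gamma))-\xi(k)\,\eta(\gamma)\big|\le3\varepsilon,
\]
since deleting $h$, then $g$, then $\alpha^{-n}$ from the first product costs at most
$\varepsilon$ each time. The fibre sums of $(k,\gamma)\mapsto\xi(k)\eta(\gamma)$ are at
most $1$, and are at least $(1-\varepsilon)^2$ over $r(C\times C')$. So this function is a
$(C\times C',3\varepsilon)$-mean.
\end{proof}

\section{Realising \texorpdfstring{$C^*_r(\ginf)$}{the algebra} inside a tensor product}
\label{sec:tensor}

Write $A=C^*_r(G)$ and $B=C^*_r(\ginf)$. These act on $\ell^2(G)$ and on
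$\ell^2(\ginf)=\ell^2(H)\otimes\ell^2(G)$ respectively. Define a unitary $U$ on
$\ell^2(G)$ by $U\delta_\gamma=\delta_{\alpha^{-1}(\gamma)}$. Then $UfU^*=f\circ\alpha$
for $f\in C_c(G)$, so $UAU^*=A$. We write $\phi\times f$ for the function
$(h,g)\mapsto\phi(h)f(g)$.

\begin{lem}\label{lem:tensor}
We have
\begin{equation}\label{eq:span}
    B=\clsp\{S_\mu S_\nu^*\otimes aU^{|\mu|-|\nu|}:\mu,\nu\in W,\ a\in A\}
    \subseteq\Oinf\otimes\Bb(\ell^2(G)).
\end{equation}
The map $f\mapsto1_P\times f$ extends to the nondegenerate embedding $\iota_G:A\to B$
given by $\iota_G(a)=1\otimes a$. The elements $1\otimes a$ and $S_i\otimes aU$ generate
$B$.
\end{lem}
\begin{proof}
Let $f\in C_c(G)$, and let $\phi\in C_c(H)$ be supported in $c^{-1}(n)$. Then
\[
    (\phi\times f)(\delta_k\otimes\delta_\gamma)
    =\sum_{s(h)=r(k)}\ \sum_{s(g)=r(\alpha^{-n}(\gamma))}
        \phi(h)f(g)\,\delta_{hk}\otimes\delta_{g\alpha^{-n}(\gamma)}
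    =\phi\delta_k\otimes fU^n\delta_\gamma.
\]
In particular $1_{Z(\mu,\nu)}\times f=S_\mu S_\nu^*\otimes fU^{|\mu|-|\nu|}$ and
$1_P\times f=1\otimes f$.

By a partition of unity, $C_c(\ginf)$ is spanned by the spaces $C_c(Z(\mu,\nu)\times V)$
with $V\subseteq G$ an open bisection. On such a space the norm is the supremum norm,
because $Z(\mu,\nu)\times V$ is a bisection. Cylinders separate the points of $P$ and any
two are nested or disjoint. So by the Stone--Weierstrass theorem the functions
$1_{Z(\mu\kappa,\nu\kappa)}\times f$, with $\kappa\in W$ and $f\in C_c(V)$, span a dense
subspace. This proves \eqref{eq:span}. Nondegeneracy and the last assertion follow, since
$(AU^m)(AU^n)=AU^{m+n}$ and $(AU)^*=AU^{-1}$.
\end{proof}

\begin{prp}\label{prp:KK}
The embedding $\iota_G:A\to B$ is a $KK$-equivalence.
\end{prp}
\begin{proof}
Write $\iota=\iota_G$. We represent $M(\Kk\otimes A)\subseteq M(\Kk\otimes B)$ on
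$\ell^2(W)\otimes\ell^2(\ginf)$, identifying $A$ with $\iota(A)$. Infinite sums below
converge strongly.

Let $v_i=\sum_{\mu\ne\emptyset}e_{i\mu,\mu}$. Define homomorphisms
$\sigma,\rho_t:\Oinf\to\Bb(\ell^2(W))\otimes\Oinf$, for $0\le t\le\pi/2$, by
\[
    \sigma(S_i)=v_i\otimes1,\qquad
    \rho_t(S_i)=v_i\otimes1+(\cos t)\,e_{i,\emptyset}\otimes1+(\sin t)\,e\otimes S_i.
\]
The first exists, with $\sigma(1)=(1-e)\otimes1$, because $v_i^*v_j=\delta_{ij}(1-e)$ and
$ev_i=0$. For the second, the three summands have their ranges over words of length at
least $2$, exactly $1$, and $0$ respectively. So all cross terms vanish and
\[
    \rho_t(S_i)^*\rho_t(S_j)
    =\delta_{ij}\big((1-e)+(\cos^2t)\,e+(\sin^2t)\,e\big)\otimes1=\delta_{ij}1.
\]

Let $Y$ be the unitary $\sum_{\mu\in W}e_{\mu,\mu}\otimes1\otimes U^{-|\mu|}$. By
\eqref{eq:span} we may define homomorphisms on $B$ by
\[
    \psi(b)=Y(\sigma\otimes\id)(b)Y^*,\qquad
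    \varphi_t(b)=Y(\rho_t\otimes\id)(b)Y^*.
\]
Note that $(e\otimes1)\psi(B)=0$. For $a\in A$ put $a_n=\iota(U^{-n}aU^n)\in\iota(A)$. On
the generators $\iota(a)$ and $b=S_i\otimes aU$ we obtain
\begin{align}
    \psi(\iota(a))&=\sum_{\mu\ne\emptyset}e_{\mu,\mu}\otimes a_{|\mu|},
    &\varphi_t(\iota(a))&=\psi(\iota(a))+e\otimes\iota(a),\label{eq:onA}\\
    \psi(b)&=\sum_{\mu\ne\emptyset}e_{i\mu,\mu}\otimes a_{|\mu|+1},
    &\varphi_t(b)&=\psi(b)+(\cos t)\,e_{i,\emptyset}\otimes a_1+(\sin t)\,e\otimes b.
    \label{eq:onS}
\end{align}
The two matrices on the left have entries in $\iota(A)$, with at most one nonzero entry in
each row and column, so they lie in $M(\Kk\otimes A)$. On the generators, $\varphi_t-\psi$
is norm continuous in $t$ and takes values in $\Kk\otimes B$, and for $t=0$ it takes
values in $\Kk\otimes A$. These properties pass from the generators to all of $B$. Hence
$(\varphi_0,\psi)$ defines a class $x\in KK(B,A)$, and $(\varphi_t,\psi)$ is a point-norm
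continuous path of Cuntz pairs in $M(\Kk\otimes B)$.

By \eqref{eq:onA}, (K2) and (K3), we have $\iota^*x=[\id_A]$. By \eqref{eq:onA} and
\eqref{eq:onS}, the homomorphisms $\varphi_{\pi/2}$ and $\psi+e\otimes\id_B$ agree on
generators, and so are equal. Thus (K1)--(K3) give
\[
    \iota_*x=[\varphi_0,\psi]=[\varphi_{\pi/2},\psi]=[\id_B]\in KK(B,B).\qedhere
\]
\end{proof}

\section{Dynamical properties of \texorpdfstring{$\ginf$}{the twisted product}}
\label{sec:structure}

Two conditions on $\alpha$ are imposed in \cite{BCSS}:
\begin{itemize}
\item[(F)] if $y\in\go$ and $l\in\ZZ$ satisfy $[\alpha^l(y)]=[y]$, then $l=0$;
\item[(C)] $\go$ has a base of compact open sets $V$, each of which satisfies
    $\alpha^{-l}(V)\subseteq V$ for some $l\ge1$ depending on $V$.
\end{itemize}

\begin{prp}\label{prp:dynamics}
If $G$ is principal and \textup{(F)} holds, then $\ginf$ is principal. If $G$ is minimal,
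then $\ginf$ is minimal. If $G$ is ample and \textup{(C)} holds, then $\ginf$ is locally
contracting.
\end{prp}
\begin{proof}
For the first assertion, suppose that $r(h,g)=s(h,g)$. Then
$[s(g)]=[r(g)]=[\alpha^{c(h)}(s(g))]$, so $c(h)=0$ by (F). Hence $h=(r(h),0,r(h))$ is a
unit. Also $r(g)=s(g)$, so $g$ is a unit.

For the other two, note that any nonempty open set of units contains a set
$Z(\mu)\times V$ with $V\subseteq\go$ nonempty and open. If $G$ is minimal and $(x,y)$ is
a unit, choose $g\in G$ with $s(g)=\alpha^{-|\mu|}(y)$ and $r(g)\in V$. Then
$((\mu x,|\mu|,x),g)$ has source $(x,y)$ and range in $Z(\mu)\times V$. So every orbit is
dense.

If (C) holds, we may take $V$ compact open with $\alpha^{-l}(V)\subseteq V$ for some
$l\ge1$. For a word $\nu$ of length $l$, the compact open bisection
$R=Z(\mu\nu,\mu)\times\alpha^{-l}(V)$ satisfies
\[
    r(R)=Z(\mu\nu)\times\alpha^{-l}(V)\subsetneq Z(\mu)\times V=s(R).\qedhere
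\]
\end{proof}

We can now prove the theorem of \cite{BCSS}. There (F) and (C) are standing hypotheses;
we attach them to the conclusions that use them.

\begin{thm}[{Brown--Clark--Sierakowski--Sims}]\label{thm:main}
Suppose that the groupoid $G$ is second countable, amenable, locally compact, Hausdorff
and \'etale, and let $\alpha$ be an automorphism of $G$. Then $\ginf$ has the same five
properties, and:
\begin{enumerate}
\item the map $f\mapsto1_P\times f$ extends to an embedding
    $\iota_G:C^*(G)\to C^*(\ginf)$, which is a $KK$-equivalence;
\item $\ginf$ is principal if $G$ is principal and \textup{(F)} holds;
\item $\ginf$ is ample if $G$ is ample, and is locally contracting if in addition
    \textup{(C)} holds;
\item $\ginf$ is minimal if $G$ is minimal.
\end{enumerate}
Consequently, when $G$ is principal, ample and minimal and $\alpha$ satisfies
\textup{(F)} and \textup{(C)}, the algebra $C^*(\ginf)$ is a UCT Kirchberg algebra and
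$K_*(C^*(\ginf))\cong K_*(C^*(G))$.
\end{thm}
\begin{proof}
Lemma~\ref{lem:groupoid} gives the first assertion and ampleness. By (G1) the full and
reduced algebras agree for both $G$ and $\ginf$, so (1) follows from
Lemma~\ref{lem:tensor} and Proposition~\ref{prp:KK}. The rest of (2)--(4) is
Proposition~\ref{prp:dynamics}. Under the final hypotheses, the separable algebra
$C^*(\ginf)$ is nuclear and in the UCT class by (G1), simple by (G2), and purely infinite
by (G3). Its $K$-theory is given by~(1).
\end{proof}

\section{Pure infiniteness without ampleness}\label{sec:more}

The proof of Theorem~\ref{thm:main} is complete. We close by noting that
Lemma~\ref{lem:tensor} also gives pure infiniteness directly, by a compression argument of
the kind used in \cite{Cu77} and \cite[Theorem~2.8]{Kum}. We use two standard facts. The
algebra $\Oinf$ is simple \cite{Cu77}. A $C^*$-algebra $D$ of dimension greater than one
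is simple and purely infinite if $\{z^*bz:z\in D\}$ is dense in $D_+$ for every nonzero
$b\in D_+$ \cite[Sections~4 and~5]{KR}.

\begin{prp}\label{prp:pi}
If $A=C^*_r(G)$ is simple, then $B=C^*_r(\ginf)$ is simple and purely infinite, for every
automorphism $\alpha$ of $G$.
\end{prp}
\begin{proof}
By \eqref{eq:span}, the isometries $T_\mu=S_\mu\otimes U^{|\mu|}$ are multipliers of $B$.
Let $\pi$ be the representation of $\Oinf$ on $\ell^2(W)$ with
$\pi(S_i)\delta_\mu=\delta_{i\mu}$, and let $\omega$ be the vector state of
$\delta_\emptyset$. Checking on the spanning elements in \eqref{eq:span}, we see that
$E=\omega\otimes\id$ maps $B$ into $A$ and that
\[
    \lim_{i\to\infty}T_i^*bT_i=\iota_G(U^*E(b)U)\qquad\text{in norm, for all }b\in B.
\]

Fix a nonzero $b\in B_+$. Since $\pi$ is faithful, the positive operator
$(\pi\otimes\id)(b)$ has a nonzero diagonal entry; that is, $E(T_\mu^*bT_\mu)\ne0$ for
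some $\mu$. So $T_{\mu i}^*bT_{\mu i}\to\iota_G(a)$ for some nonzero $a\in A_+$. As $A$ is
simple and $\iota_G$ is nondegenerate, $\iota_G(U^*aU)$ generates $B$ as a closed ideal.
Hence every element of $B_+$ is a limit of finite sums
\[
    \sum_jy_j^*\iota_G(U^*aU)y_j=z^*\iota_G(a)z
    =\lim_{i\to\infty}(T_{\mu i}z)^*b(T_{\mu i}z),
    \qquad\text{where }y_j\in B,\ z=\sum_jT_jy_j.\qedhere
\]
\end{proof}

By (G2), the proposition applies whenever $G$ is amenable, principal and minimal. So the
last assertion of Theorem~\ref{thm:main} holds without ampleness and without~(C).

\begin{thebibliography}{99}

\bibitem{AD} C. Anantharaman-Delaroche, \emph{Purely infinite $C^*$-algebras arising from
dynamical systems}, Bull. Soc. Math. France \textbf{125} (1997), 199--225.

\bibitem{ADR} C. Anantharaman-Delaroche and J. Renault, \emph{Amenable groupoids},
Monogr. Enseign. Math. 36, Geneva, 2000.

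\bibitem{Bla} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge
University Press, 1998.

\bibitem{BCFS} J.H. Brown, L.O. Clark, C. Farthing and A. Sims, \emph{Simplicity of
algebras associated to \'etale groupoids}, Semigroup Forum \textbf{88} (2014), 433--452.

\bibitem{BCSS} J.H. Brown, L.O. Clark, A. Sierakowski and A. Sims, \emph{Purely infinite
simple $C^*$-algebras that are principal groupoid $C^*$-algebras}, J. Math. Anal. Appl.
\textbf{439} (2016), 213--234; arXiv:1504.04794.

\bibitem{BO} N.P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional
approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{Cu77} J. Cuntz, \emph{Simple $C^*$-algebras generated by isometries}, Comm.
Math. Phys. \textbf{57} (1977), 173--185.

\bibitem{Cu81} J. Cuntz, \emph{$K$-theory for certain $C^*$-algebras. II}, J. Operator
Theory \textbf{5} (1981), 101--108.

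\bibitem{ES} S. Evington and P. Sibbel, \emph{Every classifiable simple $C^*$-algebra has
a $C^*$-diagonal}, preprint, 2026, arXiv:2611.04648.

\bibitem{FR} N.J. Fowler and I. Raeburn, \emph{The Toeplitz algebra of a Hilbert
bimodule}, Indiana Univ. Math. J. \textbf{48} (1999), 155--181.

\bibitem{JT} K.K. Jensen and K. Thomsen, \emph{Elements of $KK$-theory}, Birkh\"auser,
1991.

\bibitem{KR} E. Kirchberg and M. R{\o}rdam, \emph{Non-simple purely infinite
$C^*$-algebras}, Amer. J. Math. \textbf{122} (2000), 637--666.

\bibitem{Kum} A. Kumjian, \emph{On certain Cuntz--Pimsner algebras}, Pacific J. Math.
\textbf{217} (2004), 275--289; numbering as in arXiv:math/0108194.

\bibitem{Mey} R. Meyer, \emph{On the classification of group actions on $C^*$-algebras up
to equivariant $KK$-equivalence}, Ann. $K$-Theory \textbf{6} (2021), 157--238;
arXiv:1906.11163.

\bibitem{OY} D. Oyetunbi and D. Yang, \emph{A principal groupoid model for Kirchberg
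algebras}, preprint, 2026, arXiv:2612.15759.

\bibitem{Pat} A.L.T. Paterson, \emph{Graph inverse semigroups, groupoids and their
$C^*$-algebras}, J. Operator Theory \textbf{48} (2002), 645--662.

\bibitem{Pim} M.V. Pimsner, \emph{A class of $C^*$-algebras generalizing both
Cuntz--Krieger algebras and crossed products by $\ZZ$}, Free probability theory, Fields
Inst. Commun. 12, Amer. Math. Soc., 1997, 189--212.

\bibitem{PV} M. Pimsner and D. Voiculescu, \emph{Exact sequences for $K$-groups and
Ext-groups of certain cross-product $C^*$-algebras}, J. Operator Theory \textbf{4}
(1980), 93--118.

\bibitem{Ren} J. Renault, \emph{A groupoid approach to $C^*$-algebras}, Lecture Notes in
Math. 793, Springer, 1980.

\bibitem{RS} M. R{\o}rdam and A. Sierakowski, \emph{Purely infinite $C^*$-algebras
arising from crossed products}, Ergodic Theory Dynam. Systems \textbf{32} (2012),
273--293.

\bibitem{Tu} J.-L. Tu, \emph{La conjecture de Baum--Connes pour les feuilletages
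moyennables}, $K$-Theory \textbf{17} (1999), 215--264.

\end{thebibliography}

\end{document}
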